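\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ud}{\mathrm{d}}
\def\e{\varepsilon}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\head}[1]{\vskip4pt\noindent{\bf #1}}
\newcommand{\result}[2]{\vskip4pt\noindent{\bf Result #1.} {\it #2}\vskip4pt}

\begin{document}

\title{Kinematic Flow without Scale Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Which cosmological histories can be traded for differential equations in the space of boundary kinematics? The known ``kinematic flow'' rules apply to de Sitter and power-law universes, which have no preferred time. In this Letter, we extend them to backgrounds with any finite number of time scales, including bounces and exact two-fluid cosmologies. For conformally coupled scalars, three rules generate the equations of every tree graph and loop integrand. The connection acquires a term linear in the energies, whose eigenvalues are conformal times. We prove that our class of backgrounds is the largest with a flow of this form, and that integrability fixes the rule for merging two tubes. For other masses and curvature couplings, we classify the rational effective potentials that admit any finite flow. We also show that massive fields have none in power-law universes with equation of state $|w|<1$.
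\end{abstract}

\maketitle

Cosmological correlations are measured on a single time slice, and the history that produced them is inferred. If time is a derived concept, this history must be stored in the way the correlations depend on the boundary kinematics. Arkani-Hamed, Baumann, Hillman, Joyce, Lee and Pimentel gave a concrete example of how this can work~\cite{Flow,Companion}. For conformally coupled scalars in a power-law universe, they found rules acting on graph tubings, the {\it kinematic flow}, that generate the differential equations of any tree graph.

\vskip2pt
The flow has since been extended to loop integrands~\cite{Loops}, reduced to a single merger rule in a time-ordered basis~\cite{He,Geometry}, run backwards~\cite{KeHe}, and derived from cuts and polytopes~\cite{Cuts,Dual}. Similar systems are known for massive and mixed fields in de Sitter space~\cite{ChenFeng,Gasparotto,LiuXianyu,Massive,Mixed}, and for unparticles~\cite{Banana}.

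\vskip2pt
In all of these examples, the background has a scaling symmetry. The derivations rely on it, and it leaves the emergent history with little content beyond a few exponents. A universe that bounces, or passes from one era to the next, is not covered. Away from scale invariance, there are integral representations for general scale factors~\cite{Polytopes}, integro-differential equations for inflationary features~\cite{Wrinkle}, and difference equations in closed de Sitter space~\cite{HH}. To our knowledge, however, there is neither a differential flow for general graphs nor a criterion for when one exists.

\vskip2pt
In this Letter, we supply both. We first give flow rules for a large class of backgrounds, in which each tube carries one of finitely many {\it marked times} (Result~1). We then show that the background can be recovered from the flow (Result~2), and that integrability dictates how tubes merge (Result~3). Finally, we determine which other fields have a finite flow (Result~4). The proofs are given in the appendices.

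\head{Marked times.}
A conformally coupled scalar in a flat FRW spacetime is equivalent to a massless field in Minkowski space, with $\phi^p$ couplings $\lambda(\eta)\propto a(\eta)^{4-p}$. We place the boundary at conformal time $\eta=0$. Dropping factors of $i$ and $1/2Y$, the wavefunction coefficient of a graph is
\begin{align}
\psi&=\int_{-\infty}^0\prod_v \ud\eta_v\,\lambda_v(\eta_v)\,e^{iX_v\eta_v}\prod_{e=(vv')}G(Y_e;\eta_v,\eta_{v'})\,,\nonumber\\
G&=e^{-iY|\eta-\eta'|}-e^{iY(\eta+\eta')}\,.
\label{equ:psi}
\end{align}
We treat the $X_v$ and $Y_e$ as independent variables, so for loop graphs $\psi$ is the loop integrand. An edge from a vertex to itself can be absorbed into the vertex, and we assume that there are none. The integrals are defined for sufficiently negative ${\rm Im}\,X_v$, and elsewhere by analytic continuation.

\vskip2pt
We call a coupling {\it admissible} if it is analytic for $\eta<0$ and is a constant linear combination of the components of a solution to
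\beq
\partial_\eta f=\bigg(i\Omega+\sum_{j=1}^m\frac{A_j}{\eta-\tau_j}\bigg)f\,,
\label{equ:class}
\eeq
where $\Omega$ and $A_j$ are constant matrices and $\Omega$ is diagonal. The complex numbers $\tau_j$ are the marked times. Taking direct sums and tensor products of such systems shows that sums and products of admissible functions are admissible. The class contains powers and logarithms of $\eta-\tau_j$, exponentials and Bessel functions. A power law is the case $m=1$, $\tau_1=0$, $\Omega=0$, with $A_1$ a number.

\vskip2pt
An important example with two marked times is
\beq
a(\eta)\propto\big[(\eta-\tau_1)(\eta-\tau_2)\big]^{q}\,.
\label{equ:twofluid}
\eeq
Since $(a'/a)^2$ is a linear combination of $a^{-1/q}$ and $a^{-2/q}$, this solves the Friedmann equation for two fluids with $1+3w_1=1/q$ and $1+3w_2=2/q$. For $q=1$, these are matter and radiation. For $q=-1$, domain walls give way to a cosmological constant. For $q>0$ and complex conjugate $\tau_{1,2}$, the universe bounces.

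\vskip2pt
We use one common list of marked times for all vertices. Multiplying $f$ by $\eta-\tau_1$ only shifts $A_1$ by the identity, so we can write $\lambda_v=c_v\cdot f_v/(\eta-\tau_1)$, with $c_v$ constant. If a marked time is negative, the contour makes a small detour around it, which does not change $\psi$.

\head{Graphs and tubings.}
Following~\cite{He,Geometry}, we split each propagator into three terms. The two time orderings are drawn as solid edges with an arrow pointing to the later vertex, and the last term in $G$ as a dashed edge. We also add a vertex $*$ for the boundary, with an arrow to it from every other vertex.

\vskip2pt
A {\it tubing} $t$ specifies which edges are dashed, and partitions the vertices into {\it tubes} that are connected by solid edges. Solid edges between different tubes carry arrows, and these must not form a directed cycle of tubes. The tube containing $*$ is the boundary tube, and the others are bulk tubes. The new ingredient is that each bulk tube $C$ carries a {\it label} $j(C)\in\{1,\dots,m\}$, which selects a marked time.

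\head{Letters.}
To each tube, we assign an energy and a set of residues,
\beq
E_C=\sum_{v\in C}(X_v+\Omega_v)+\sum\pm Y_e\,,\quad A_{C,j}=\sum_{v\in C}A_{v,j}\,.
\eeq
An outgoing arrow, or the end of a dashed edge, contributes $+Y_e$, and an incoming arrow contributes $-Y_e$. The matrices act on the tensor product of the vector spaces of all vertices. Since $E_C$ is diagonal, $\ud\log E_C$ is a diagonal matrix of ordinary dlog forms. Its entries are the letters. They are those of~\cite{Geometry}, shifted by the frequencies in $\Omega_v$.

\head{Functions.}
From now on, we absorb the phases of the external and internal lines into $f_v$, and write $f_C=\bigotimes_{v\in C}f_v$. The basis function of a tubing is
\beq
I_t=\int\Theta_t\prod_{{\rm bulk}\ C}\frac{\ud\eta_C}{\eta_C-\tau_{j(C)}}\ \bigotimes_{{\rm all}\ C} f_C(\eta_C)\,,
\label{equ:basis}
\eeq
where $\Theta_t$ imposes $\eta_C<\eta_{C'}$ for each arrow $C\to C'$, and the boundary tube is evaluated at $\eta=0$. To obtain $\psi$, we sum over the tubings in which every vertex has its own tube and all labels are 1, include a minus sign for each dashed edge, and contract with $\bigotimes_v c_v$.

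\vskip2pt
In inflationary backgrounds, the boundary is itself a marked time. We then insert the usual regulator $(-\eta)^\delta$ at each vertex and continue from large ${\rm Re}\,\delta$.\footnote{The connection below is of degree one in $\delta$. If the functions have poles at $\delta=0$, their Laurent coefficients up to order $\delta^0$ therefore obey a finite system with the same letters and the same marked times.} Any function whose boundary tube contains more than $*$ vanishes. In a tree, each of the $e$ edges is then either inside a tube or in one of three other states, which leaves
\beq
m\,(1+3m)^e
\eeq
labeled tubings. For $m=1$, this is the familiar $4^e$.

\head{Kinematic flow.}
To find $\ud I_t$, we activate each bulk tube $C$ in turn and apply three rules:\\[4pt]
1.\,{\it Drift}---The function reproduces itself, multiplied by $i\tau_{j(C)}\,\ud E_C$.\\[4pt]
2.\,{\it Relabeling}---The active tube changes its label to any value $n$, including the old one. This gives a descendant $t(C,n)$ with weight $A_{C,n}$.\\[4pt]
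3.\,{\it Merger}---The active tube joins any tube $C'$ to which it is linked by an arrow, provided that no directed cycle results. The union keeps the label of $C'$ (or is the new boundary tube). This gives a descendant $t(C,C')$ with weight $+1$ if the arrow points to $C$, and $-1$ otherwise.

\vskip4pt
For example, write $(C)_j$ for a tube with label $j$, and activate the middle tube of $(1)_j\to(2)_k\to(3)_l$. The descendants and their weights are
\begin{equation*}
\begin{array}{lcr}
\text{relabeling:}&\ (1)_j\to(2)_n\to(3)_l\ &A_{2,n}\\[2pt]
\text{merger:}&(12)_j\to(3)_l&+1\\[2pt]
\text{merger:}&(1)_j\to(23)_l&-1
\end{array}
\end{equation*}
The active tube cannot join the boundary, because the third tube lies in between. Every descendant is multiplied by $-\ud\log E_C$.

\result{1}{For any graph with admissible couplings, the basis functions obey the flat system}
\vspace{-14pt}
\beq
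\boxed{\begin{aligned}
\ud I_t=\sum_{{\rm bulk}\ C}\bigg\{&\,i\tau_{j(C)}\,\ud E_C\,I_t-\ud\log E_C\\[-4pt]
&\times\Big[\sum_nA_{C,n}I_{t(C,n)}+\sum_{C'}\pm I_{t(C,C')}\Big]\bigg\}
\end{aligned}}
\label{equ:flow}
\eeq
For a power law, the drift vanishes and there is nothing to relabel. Equation~\eqref{equ:flow} then becomes the merger rule of~\cite{Geometry}, which is the flow of~\cite{Flow} in a different basis.

\head{Examples.}
Consider cubic interactions in
\beq
a(\eta)=\big[(-\eta)(1-\eta/\tau)\big]^{-(1+\e)}\,,\qquad\tau>0\,.
\eeq
This two-fluid universe enters the power law of~\cite{Flow} at $\eta\sim-\tau$. The marked times are $\tau_1=0$ and $\tau_2=\tau$, and the residues are $A_j=-\beta_j$, with $\beta_1=\e$ and $\beta_2=1+\e$. Let $\psi_{jk}$ and $F_j$ be the functions of $(1)_j\to(2)_k$ and $(12)_j$. With $E_1=X_1+Y$, $E_2=X_2-Y$ and $E_{12}=X_1+X_2$, the rules give
\begin{align}
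\ud\psi_{jk}&=i(\tau_j\,\ud E_1+\tau_k\,\ud E_2)\,\psi_{jk}\nonumber\\
&\quad+\Big({\textstyle\sum_n}\beta_n\psi_{nk}+F_k\Big)\,\ud\log E_1\nonumber\\
&\quad+\Big({\textstyle\sum_n}\beta_n\psi_{jn}-F_j\Big)\,\ud\log E_2\,,\label{equ:twosite}\\[4pt]
\ud F_j&=i\tau_jF_j\,\ud E_{12}+2\,{\textstyle\sum_n}\beta_nF_n\,\ud\log E_{12}\,.
\end{align}
The other ordering follows by symmetry. The dashed edge gives~\eqref{equ:twosite} with $E_2=X_2+Y$ and no sources, for a total of 14 functions. As $\tau\to\infty$, all functions with a label 2 vanish, and the remaining four obey the power-law equations.

\vskip2pt
The boundary tube enters when correlators are measured at a regular time, for instance after a bounce. For the background~\eqref{equ:twofluid}, the one-site graph obeys
\beq
\ud I_j=i\tau_jI_j\,\ud X-\big[A_1I_1+A_2I_2-f(0)\big]\,\ud\log X\,,
\eeq
with $A_1=q+1$ and $A_2=q$ for a cubic coupling.

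\head{Emergent time.}
We now reverse the logic. Suppose that we are only told that a one-site function $\psi(X)=\int_{-\infty}^0\ud\eta\,\lambda\,e^{iX\eta}$ is a linear combination of the components of a solution to
\beq
\ud I=\Big[\,iT\,\ud X+\sum_aR_a\,\ud\log(X+\omega_a)\Big]I\,,
\label{equ:onesite}
\eeq
where $T$ and $R_a$ are constant matrices and $T$ is diagonal. We factor $\sum_aR_a/(X+\omega_a)=R\,(X+\Omega)^{-1}L$, with $R$ and $L$ constant and $\Omega$ diagonal. Let $\tau_j$ be the eigenvalues of $T$, and $\Pi_j$ the projectors onto their eigenspaces.

\result{2}{Let $\lambda$ be analytic for $\eta<0$, integrable at $\eta=0$ and exponentially bounded at early times. Then $\psi$ has a flow of the form~\eqref{equ:onesite} if and only if $\lambda$ is admissible. Given the flow, $\lambda=\sum_jc_j\cdot f/(\eta-\tau_j)$, where the $c_j$ are constant and $f$ solves~\eqref{equ:class} with $A_j=-L\,\Pi_jR$.}

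The map between~\eqref{equ:class} and~\eqref{equ:onesite} is known in the theory of integrable systems as Harnad duality~\cite{Harnad}. Here, it says that {\it the special moments of the cosmic history are eigenvalues of the connection at large energy}. A pure dlog flow is therefore impossible once $\lambda$ has a singularity at any complex $\eta\neq0$. Together with Result~1, it also says that if the one-site graphs have flows of this form, then all graphs do.

\vskip2pt
Some histories have no flow of any form. We say that a function has a {\it finite flow} if it and all its derivatives span a finite-dimensional space over the rational functions of the energies. A finite flow for $\psi(X)$ requires $\lambda$ to have only finitely many singularities in the complex plane. In $\Lambda$CDM, $(a')^2$ is a quartic polynomial in $a$ with distinct roots, so $a(\eta)$ is an elliptic function. Every coupling $a^{4-p}$ with $p\neq4$ then has a lattice of poles, and no finite flow exists.

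\vskip2pt
Reference~\cite{Flow} asked whether the rules can be derived from principles that do not refer to the bulk. For the merger of two tubes with scalar residues, the principle is $\ud^2=0$. Consider connections of the form
\beq
{\cal A}=iT\,\ud E-u\,\alpha^T\,\ud\log E\,,
\eeq
where $T$ is diagonal with distinct entries $\tau$, $u=(1,\dots,1)^T$, and all components $\alpha_\tau$ are nonzero. Take three of them, with {\it unrelated} sizes and data $(T,\alpha)$, at energies $E_1$, $E_2$ and $E_1+E_2$. We couple them by arbitrary constant matrices $S_{1,2}$, not both zero:
\beq
\begin{aligned}
\ud\psi&=({\cal A}_1\otimes1+1\otimes{\cal A}_2)\,\psi\\
&\quad+(S_1\,\ud\log E_1+S_2\,\ud\log E_2)\,F\,,\\
\ud F&={\cal A}_{12}\,F\,.
\end{aligned}
\label{equ:ansatz}
\eeq

\result{3}{Suppose that the three sets of data are not all identical. Then~\eqref{equ:ansatz} is flat if and only if, after rescaling $F$, we have $(S_1F)_{jk}=F_k$ and $(S_2F)_{jk}=-F_j$, and
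\beq
\alpha^{(12)}_\tau=\alpha^{(1)}_\tau+\alpha^{(2)}_\tau
\label{equ:add}
\eeq
for every $\tau$. (Labels are identified by their eigenvalues, and $\alpha_\tau=0$ if $\tau$ is not an eigenvalue.)}

Integrability thus places the eigenvalues of different tubes on one common axis. Moreover, \eqref{equ:add} is the statement that $f_{12}(\eta)=f_1(\eta)f_2(\eta)$, so the two vertices meet at the same point of this axis. Locality in time is here a consequence of the boundary equations.

\head{Massive fields.}
For a field of mass $M$ and curvature coupling $\xi$, the mode function $\chi=a\phi$ obeys
\beq
\chi''=(V-k^2)\chi\,,\qquad V=(1-6\xi)\frac{a''}{a}-M^2a^2\,.
\label{equ:mode}
\eeq
As in~\cite{Massive}, we strip off the $k$-dependent normalizations of the external lines and of the separate terms in each propagator. The solvable case is the Bessel potential,
\beq
V=\frac{\nu^2-\frac14}{(\eta-\tau_0)^2}\,.
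\label{equ:Bessel}
\eeq
Here, we can write $\chi=h^++h^-$, where the doublet $h$ depends on $x=k(\eta-\tau_0)$ and obeys $\partial_xh=(i\sigma_3+\mu\sigma_1/x)\,h$, with $\mu=\frac12+\nu$ (cf.~\cite{ChenFeng,Massive}). Each external line, and each end of an internal line, is then one more tensor factor of $f_v$. It contributes $k\sigma_3$ to the energy of its tube and $\mu\sigma_1$ to the residue at $\tau_0$, and it adds
\beq
\big(\mu\sigma_1\,\ud\log k-i\tau_0\sigma_3\,\ud k\big)\,I_t
\label{equ:leg}
\eeq
to the right-hand side of~\eqref{equ:flow}. A massive line keeps its arrow and its two doublets when it enters a tube. This basis is larger than that of~\cite{Massive}, but it allows any admissible couplings. It applies, for example, to a minimally coupled massless field in $a=c\,\eta^2-1/(H\eta)$, where $V=2/\eta^2$~\cite{Wands}. This universe bounces from matter domination into de Sitter space.

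\vskip2pt
More potentials are generated by {\it rational Darboux transformations},
\beq
V\to V-2(\log u)''\,,\qquad\chi\to\chi'-(u'/u)\,\chi\,,
\label{equ:Darboux}
\eeq
where $u''=Vu$ and $u'/u$ is rational. For rational $V$, there is essentially nothing else.

\result{4}{Suppose that the single exchange of the field~\eqref{equ:mode} between two conformally coupled vertices has a finite flow in $(X_1,X_2,Y)$, for some normalization of the propagator.\\[2pt]
(i) If $V$ is rational, then it is either linear in $\eta$ or, up to an additive constant, obtained from~\eqref{equ:Bessel} by finitely many rational Darboux transformations.\\[2pt]
(ii) If $M\neq0$ and $a\propto|\eta|^{2/(1+3w)}$, with $-1<w\le1$, then $w=1$ and $\xi=\frac16$.\\[2pt]
Conversely, for the potentials in (i) and admissible couplings, every graph has a finite flow.}

Part~(ii) shows that the massive flow of~\cite{Massive} has no extension to power-law inflation, however close $w$ is to $-1$. Part~(i) excludes massless fields with $\xi\neq\frac16$ in the universes~\eqref{equ:twofluid} with $\tau_1\neq\tau_2$. Their potential has residues $\pm2q^2(1-6\xi)/(\tau_1-\tau_2)$, while the potentials in~(i) have none.

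\head{Outlook.}
We have shown that the kinematic flow does not depend on scale invariance. It survives the introduction of any finite number of marked times, and it records them in its spectrum. For conformally coupled fields, we identified exactly which backgrounds have a flow of this form. For other fields, the existence of a flow is a much stronger constraint.

\vskip2pt
Several questions remain. Result~3 concerns a single merger with scalar residues, and we have not derived the rules for general graphs from integrability alone. Result~4 does not cover all potentials, and other solvable cases exist: $V=g\,\eta^{-2/3}-5/(36\eta^2)$ is solved by Airy functions of $\eta^{2/3}$. We have also not performed loop integrals or summed over graphs. Finally, a flow for $\Lambda$CDM would need infinitely many labels, and it would be interesting to see whether the periodicity of its marked times can organize them.

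\appendix

\section{Derivation of the Flow}

In this appendix, we prove Result~1, including its extension to Bessel lines. The integration by parts generalizes that of~\cite{He,Geometry}.

\head{Equations:}
We fix one term in the expansion of the propagators, i.e.~the dashed edges and an acyclic orientation of the solid ones. (Cyclic orientations contribute zero.) Every tubing is compatible with at least one such term, and the rules preserve compatibility, so it suffices to treat one term at a time. The vertex factors obey
\beq
\begin{aligned}
\partial_\eta f_v&=\Big(iE_v+\sum_n\frac{A_{v,n}}{\eta-\tau_n}\Big)f_v\,,\\
\ud f_v&=(i\eta\,\ud E_v+B_v)\,f_v\,.
\end{aligned}
\label{equ:vertex}
\eeq
Here, $\ud$ acts only on the energies, and $B_v$ is the sum of the one-forms in~\eqref{equ:leg} over the Bessel lines at $v$. The same equations hold for $f_C$, with the matrices summed over $v\in C$. Solutions grow at most exponentially, so all $f_v$ decay at early times if ${\rm Im}\,X_v$ is negative enough.

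\vskip2pt
Let $J_C$ be the integral~\eqref{equ:basis} with the denominator of the tube $C$ removed. Since $\eta/(\eta-\tau)=1+\tau/(\eta-\tau)$, we have
\beq
\ud I_t=\sum_{{\rm bulk}\ C}i\,\ud E_C\,\big(\tau_{j(C)}I_t+J_C\big)+\sum_vB_v\,I_t\,.
\label{equ:dI}
\eeq
To find $J_C$, we replace $f_C$ by $\partial_\eta f_C$ in its definition. By~\eqref{equ:vertex}, this gives $iE_CJ_C+\sum_nA_{C,n}I_{t(C,n)}$.

\vskip2pt
We can also do the integral over $\eta_C$ directly. Its upper limit is the earliest time among the tubes to which $C$ points. Its lower limit is the latest time among the tubes that point to $C$, or $-\infty$, where $f_C$ vanishes. The region in which a limit is set by a given $C'$ is the integration region of $t(C,C')$. It has measure zero if a longer directed path joins $C$ and $C'$, which is when the merger would create a cycle. The surviving denominator is that of $C'$. Upper and lower limits enter with opposite signs, so
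\beq
iE_CJ_C=-\sum_nA_{C,n}I_{t(C,n)}-\sum_{C'}\pm I_{t(C,C')}\,,
\eeq
with the signs of Rule~3. Substituting this into~\eqref{equ:dI} gives~\eqref{equ:flow} and~\eqref{equ:leg}.

\vskip2pt
If $\eta=0$ is a marked time, the same steps hold for large ${\rm Re}\,\delta$, where $f_C(0)=0$. Near this regular singular point, $f_v$ is a finite sum of powers and logarithms times convergent series. The integrals are therefore meromorphic in $\delta$, and the equations can be continued.

\head{Flatness:}
The curvature ${\cal F}$ of~\eqref{equ:flow} annihilates the vector of basis functions for every choice of solutions to~\eqref{equ:vertex}. Multiplying $f_v$ by $\prod_n(\eta-\tau_n)^{\gamma_{v,n}}$ shifts each $A_{v,n}$ by $\gamma_{v,n}$ times the identity. Since ${\cal F}$ is polynomial in the $\gamma_{v,n}$ and $\tau_n$, we may take these to be generic. It then suffices to show the following: if $\sum_tp_t(X)\cdot I_t=0$ for all choices of the $f_v$, with polynomial row vectors $p_t$, then all $p_t$ vanish.

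\vskip2pt
Each $I_t$ is the Fourier transform of a distribution supported where the times within each tube coincide, and $p_t$ acts on it as a differential operator. Among the partitions appearing in the relation, choose one with the most tubes. Near a generic point of its support, no other partition contributes. Transverse derivatives of the delta functions are independent, so we are left with relations among derivatives of the functions $f_C/(\eta_C-\tau_j)$, with the phases $e^{iX_v\eta}$ removed.

\vskip2pt
Products of the $f_v$ span the solutions for each tube, so we may replace $f_C$ by an invertible fundamental matrix $\Phi$. Tensor products of independent families are independent, so it suffices to consider one tube. Write
\beq
\partial_\eta^{\,n}\big[\Phi/(\eta-\tau_j)\big]=N_{n,j}(\eta)\,\Phi\,.
\eeq
The rational matrix $N_{n,j}$ has poles of order at most $n$ at the other marked times. At $\tau_j$, it has a pole of order $n+1$ with coefficient $(A_{C,j}-1)\cdots(A_{C,j}-n)$, which is invertible for generic $\gamma$. By considering the largest $n$ in a relation, we see that the rows of all the $N_{n,j}$ are linearly independent. Hence $p_t=0$ and ${\cal F}=0$.

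\vskip2pt
The functions with a nontrivial boundary tube form a closed subsystem, so setting them to zero preserves flatness.

\section{Reconstruction of Time}

\noindent{\bf Result 2:}
If $\lambda$ is admissible, the one-site case of~\eqref{equ:flow} has the form~\eqref{equ:onesite}. For the converse, we define $K=(X+\Omega)^{-1}LI$, so that
\beq
(\partial_X-iT)\,I=RK\,,\qquad(X+\Omega)\,K=LI\,.
\eeq
Only $\psi$ is known to be a Fourier transform. We therefore regard these equations as formal relations, which define a module over the differential operators with polynomial coefficients. Under $\partial_X\to i\eta$ and $X\to i\partial_\eta$, they become
\beq
i(\eta-T)\,\hat I=R\hat K\,,\qquad(i\partial_\eta+\Omega)\,\hat K=L\hat I\,.
\eeq
If we allow division by polynomials in $\eta$, we can eliminate $\hat I$ and obtain
\beq
\partial_\eta\hat K=\big[\,i\Omega-L(\eta-T)^{-1}R\,\big]\hat K\,.
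\label{equ:dual}
\eeq
This is~\eqref{equ:class} with $A_j=-L\Pi_jR$. The element that represents $\psi$ becomes $c(\eta)\cdot\hat K$, with $c(\eta)=\sum_jc_j/(\eta-\tau_j)$.

\vskip2pt
Let ${\cal P}$ be the operator of lowest order, with rational coefficients, that annihilates this element. Its solutions are exactly the functions $c(\eta)\cdot f(\eta)$, where $f$ solves~\eqref{equ:dual}. After multiplication by a polynomial in $\eta$, the operator ${\cal P}$ annihilates the element in the original module, so its Fourier image annihilates $\psi(X)$. The Fourier--Laplace transform is injective, and hence ${\cal P}\lambda=0$ for $\eta<0$. It follows that $\lambda=c\cdot f$ for some solution $f$, which proves the result.

\vskip2pt
Similarly, any finite flow gives an equation for $\psi(X)$ with polynomial coefficients, and hence one for $\lambda(\eta)$. The singularities of $\lambda$ must lie at the finitely many zeros of its leading coefficient. This argument also applies if the time integral starts at a finite time, as in $\Lambda$CDM.

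\head{Result 3:}
Write $R_i=-u\,\alpha^{(i)T}$, and drop the subscript on the data of the merged tube. Multiplied by $E_1E_2$, the condition $\partial_1\partial_2\psi=\partial_2\partial_1\psi$ reads
\begin{align}
&(iT_1E_1+R_1)S_2+E_2S_1\Big(iT+\frac{R}{E_1+E_2}\Big)\nonumber\\
&=(iT_2E_2+R_2)S_1+E_1S_2\Big(iT+\frac{R}{E_1+E_2}\Big)\,.
\end{align}
Comparing the pole, the linear terms and the constant terms, we find that this is equivalent to
\beq
\begin{gathered}
(S_1+S_2)\,u=0\,,\quad T_2S_1=S_1T\,,\quad T_1S_2=S_2T\,,\\
R_2S_1-R_1S_2=S_1R\,.
\end{gathered}
\eeq
Let $\Sigma_1$, $\Sigma_2$ and $\Sigma$ be the three spectra, with elements $a$, $b$ and $j$. The first line implies
\beq
(S_1)_{ab,j}=U_{ab}\,\delta_{bj}\,,\qquad(S_2)_{ab,j}=-U_{ab}\,\delta_{aj}\,,
\eeq
where $U\neq0$, and $U_{ab}=0$ unless both $a$ and $b$ lie in $\Sigma$. The second line becomes
\beq
\alpha^{(2)}_jU_{aj}+\alpha^{(1)}_jU_{jb}=\alpha_jU_{ab}\,.
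\label{equ:U}
\eeq
Since $\alpha_j\neq0$, we have $U_{ab}=x_a+y_b$. If $x_a$ is not constant, varying $a$ gives $\alpha=\alpha^{(2)}$ on $\Sigma$. If $y_b$ is not constant, varying $b$ gives $\alpha=\alpha^{(1)}$ on $\Sigma$. There are three cases.

\vskip2pt\noindent
$\bullet$\ If neither is constant, no row or column of $U$ vanishes. Then $\Sigma_1$ and $\Sigma_2$ lie in $\Sigma$, and the three sets of data are identical. This was excluded.

\vskip2pt\noindent
$\bullet$\ If only one is constant, we may take $U_{ab}=x_a$. Equation~\eqref{equ:U} then gives $x_j=0$ for $j\in\Sigma\cap\Sigma_1$. The other $x_a$ already vanish, which contradicts $U\neq0$.

\vskip2pt\noindent
$\bullet$\ If both are constant, we rescale $F$ to set $U_{ab}=1$. Then $\Sigma_1$ and $\Sigma_2$ lie in $\Sigma$, and~\eqref{equ:U} is equivalent to~\eqref{equ:add}.

\section{Classification of Mode Functions}

In this appendix, we prove Result~4. The same potentials arise in the bispectral problem of Duistermaat and Gr\"unbaum~\cite{DG,ZM} and in Combot's classification of integrable potentials~\cite{Combot}, which start from different hypotheses. Step~1 is the elimination argument of~\cite{Lipshitz}, Step~2 is a standard criterion in parameterized differential Galois theory~\cite{Dreyfus}, and Step~5 adapts the method of~\cite{DG}.

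\head{Step 1: An equation in $k$.}
The exchange is the Fourier--Laplace transform of $\lambda_1(\eta_1)\lambda_2(\eta_2)\,G$, where $G=\chi_Y(\eta_<)\,\tilde\chi_Y(\eta_>)$ for two nonzero solutions of~\eqref{equ:mode} that are analytic in $Y$. We take the integral to converge locally uniformly for sufficiently negative ${\rm Im}\,X_{1,2}$, including a regulator in $\lambda_{1,2}$ if needed.

\vskip2pt
The number of monomials $Y^a\partial_Y^b\partial_{X_1}^c\partial_{X_2}^d$ of degree at most $N$ grows as $N^4$. If $\psi$ has a finite flow, they map $\psi$ to combinations of finitely many fixed functions. The coefficients have a common denominator and numerators of degree $O(N)$ in three variables, so they lie in a space of dimension $O(N^3)$. Some nonzero operator $Q(Y,\partial_Y,\partial_{X_1},\partial_{X_2})$ therefore annihilates $\psi$, and
\beq
Q(Y,\partial_Y,i\eta_1,i\eta_2)\,G=0\,.
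\eeq
We take $\eta_1<\eta_2$ and fix a generic $\eta_2$. This gives a nonzero solution $\chi$ of~\eqref{equ:mode} that obeys a linear differential equation in $k$, with coefficients polynomial in $k$ and $\eta$.

\head{Step 2: An equation for $V$.}
Let $z=k^2$, and let $\mathbb K$ be the field generated by $\eta$, $V$ and the derivatives of $V$. The vectors $\vec\chi_n=\partial_z^n(\chi,\chi')^T$ obey
\beq
\vec\chi_n^{\,\prime}={\sf M}\vec\chi_n+n\,(\partial_z{\sf M})\,\vec\chi_{n-1}\,,\quad{\sf M}=\begin{pmatrix}0&1\\V-z&0\end{pmatrix}.
\eeq
Let $W_n$ be the span over $\mathbb K(z)$ of the components of $\vec\chi_0,\dots,\vec\chi_{n-1}$. If $W_{n+1}/W_n$ had dimension one, the equation $y'+y^2=V-z$ would have a solution $y\in\mathbb K(z)$. This is impossible: at large $z$, the left-hand side is either bounded or grows at least as $z^2$. Each quotient therefore has dimension two or zero.

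\vskip2pt
By Step~1, the dimension is not always two. For the first $N\ge1$ at which it is zero, we have $\vec\chi_N=\sum_{n<N}{\sf C}_n\vec\chi_n$, where the components on the right are independent. We differentiate with respect to $\eta$ and compare the coefficients of $\vec\chi_{N-1}$. This shows that ${\sf C}={\sf C}_{N-1}/N$ obeys ${\sf C}'=[{\sf M},{\sf C}]+\partial_z{\sf M}$. Its upper right entry $b$ then satisfies
\beq
\tfrac12b'''-2(V-z)\,b'-V'b=1\,.
\eeq
A pole of $b$ in $z$ whose position depends on $\eta$ would give $b'''$ a pole that no other term can cancel. Hence $b=P/\Delta$, where $P\in\mathbb K[z]$ and $\Delta\in\mathbb C[z]$ are nonzero, and
\beq
\boxed{\ \tfrac12P'''-2(V-z)P'-V'P=\Delta(z)\ }
\label{equ:string}
\eeq
If $P$ has degree $d$ in $z$, the terms of order $z^{d+1}$ show that its leading coefficient $\ell(\eta)$ has $\ell'$ constant. So $\ell$ is a nonzero polynomial of degree at most one.

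\vskip2pt
We now fix a generic $z$ and take $V$ to be rational. Near a finite point, at distance $x$, we have $P\sim p\,x^r$ with $r\le1$, and $r\le0$ unless $\ell$ vanishes there. At infinity, we have $P\sim p\,\eta^r$ with $r\ge\deg\ell\ge0$.

\head{Step 3: Poles.}
If $V\sim g\,x^{-s}$ with $s>2$, the most singular term in~\eqref{equ:string} is $gp\,(s-2r)\,x^{r-s-1}$. It is nonzero and cannot be canceled. All poles are thus at most double.

\vskip2pt
Consider a pole at which $\ell\neq0$, and write $V=(\nu^2-\frac14)/x^2+\sum_{i\ge-1}v_ix^i$, with ${\rm Re}\,\nu\ge0$. By~\eqref{equ:string}, the operator ${\cal D}=\Delta\,\partial_z-P\,\partial_\eta+\frac12P'$ maps solutions of~\eqref{equ:mode} to solutions. Acting on $\chi_+=x^{1/2+\nu}(1+\cdots)$, it gives
\beq
{\cal D}\chi_+=-p\,\big(\nu+\tfrac{1-r}{2}\big)\,x^{\nu+r-1/2}\,(1+\cdots)\,.
\eeq
Since $r\le0$, this is a second solution without logarithms, and $2\nu=1-r$ is a positive integer.

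\vskip2pt
The coefficients of $x^{1/2-\nu}\sum_na_nx^n$ obey $n(n-2\nu)\,a_n=-z\,a_{n-2}+\sum_iv_i\,a_{n-2-i}$. The absence of logarithms means that the right-hand side vanishes at $n=2\nu$. It is a polynomial in $z$, so it must vanish identically. For even $2\nu$, it has a nonzero term of order $z^\nu$. Hence $2\nu$ is odd, and all solutions are meromorphic at the pole, for every $z$. By Proposition~3.3 of~\cite{DG}, this happens if and only if $\nu^2-\frac14=n(n+1)$, with $n$ a positive integer, and
\beq
v_{-1}=v_1=\cdots=v_{2n-1}=0\,.
\label{equ:DG}
\eeq
Only the zero of $\ell$ can escape this conclusion.

\head{Step 4: Infinity.}
Suppose that $V\sim g\,\eta^\sigma$ with $\sigma>0$. The dominant term on the left-hand side of~\eqref{equ:string} is $-gp\,(2r+\sigma)\,\eta^{r+\sigma-1}$. It must equal $\Delta$, so
\beq
\sigma=1-r\le1\,.
\label{equ:sigma}
\eeq
For rational $V$, this means that $\sigma=1$ and $r=0$. Then $\ell$ is constant, and all poles obey~\eqref{equ:DG}. Thus $V=g\eta+{\rm const}+\sum_ig_i/(\eta-\tau_i)^2$, with $g_i>0$. The condition $v_1=0$ at $\tau_i$ reads $g=2\sum_{l\neq i}g_l/(\tau_i-\tau_l)^3$. Multiplying by $g_i$ and summing gives $g\sum_ig_i=0$. There are therefore no poles, and $V$ is linear.

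\vskip2pt
If $V$ is bounded at infinity, we shift $z$ so that $V=c/\eta+O(\eta^{-2})$. Matching $\Delta$ now requires $r=1$, and the terms of order $1/\eta$ give $c=0$. The residues of $V$ thus sum to zero. By~\eqref{equ:DG}, at most one of them is nonzero, so they all vanish:
\beq
V=\frac{\nu_0^2-\frac14}{(\eta-\tau_0)^2}+\sum_i\frac{n_i(n_i+1)}{(\eta-\tau_i)^2}\,.
\label{equ:form}
\eeq
All solutions are meromorphic away from $\tau_0$, which is the zero of $\ell$. (If $\ell$ is constant, we take any regular point, with $\nu_0=\frac12$.)

\head{Step 5: Descent.}
We use induction on ${\cal N}=\frac12\sum_in_i(n_i+1)$. For ${\cal N}=0$, we have the Bessel potential, so let ${\cal N}>0$.

\vskip2pt
At $z=0$, infinity is a regular singular point. There is a solution $u=\eta^{1/2+\beta}(1+O(1/\eta))$ without logarithms, where $\beta^2=\nu_0^2+2{\cal N}$ and ${\rm Re}\,\beta\le0$. It is an eigenvector of the monodromy at infinity, and its only finite branch point is $\tau_0$. Therefore $u=(\eta-\tau_0)^{1/2+\alpha}\rho(\eta)$, where $\alpha=\pm\nu_0$ and $\rho$ is rational, of integer degree $D=\beta-\alpha$. From $\beta^2-\alpha^2=2{\cal N}$, we get $D\neq0$ and
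\beq
\beta=\frac{\cal N}{D}+\frac D2\,.
\eeq
Since ${\rm Re}\,\beta\le0$, it follows that $D<0$.

\vskip2pt
We now apply~\eqref{equ:Darboux} with this $u$. The new potential differs from $V$ by pure double poles. Its solutions are meromorphic away from $\tau_0$ for $z\neq0$, and by continuity also for $z=0$. It is thus again of the form~\eqref{equ:form}, with $\alpha\to\alpha+1$ and $\beta\to\beta+1$. Consequently, ${\cal N}\to{\cal N}+D<{\cal N}$. The transformation is undone by $1/u$, which completes the proof of~(i).

\head{Step 6: Power laws.}
In case~(ii), $V$ is the sum of a term proportional to $\eta^{-2}$ and a nonzero multiple of $|\eta|^\sigma$, with $\sigma=4/(1+3w)$. Elements of $\mathbb K$ have expansions in real powers at zero and at infinity, which can be differentiated term by term. The first paragraph of Step~3 and the bound~\eqref{equ:sigma} therefore still apply. For $-1<w<-\frac13$, we have $\sigma<-2$, which is excluded by Step~3. For $-\frac13<w<1$, we have $\sigma>1$, which is excluded by~\eqref{equ:sigma}. For $w=1$, the potential is rational and unbounded, so it must be linear. This requires $\xi=\frac16$.

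\head{Converse:}
After finitely many Darboux transformations, the mode function is $r_+h^++r_-h^-$, where $r_\pm$ are polynomial in $k$ and rational in $\eta$. Multiplying by rational functions preserves the form~\eqref{equ:class}, at the cost of adding their poles to the marked times. Each graph is therefore a finite combination, with polynomial coefficients, of functions that obey~\eqref{equ:flow} and~\eqref{equ:leg}. Adding a constant $V_\infty$ to the potential replaces $k$ by $(k^2-V_\infty)^{1/2}$, which preserves finiteness.

\vskip2pt
For a linear potential of nonzero slope, the mode functions are Airy functions of a linear combination of $\eta$ and $k^2$, and hence holonomic in both variables. Products of holonomic functions are holonomic, and so are their integrals over domains defined by polynomial inequalities~\cite{Oaku}. Every graph thus has a finite flow in this case as well.

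\end{document}
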